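\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\Ch}{\mathcal C}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Quantum statistics on graphs without subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the abelian quantum statistics of $n$ hard-core particles hopping on a finite connected simple graph, for every graph and every $n$. That is, we compute the first integral homology of the discrete configuration space without assuming that the graph is sufficiently subdivided. A $3$-connected graph has the same statistics as in the continuum whenever there are at least two particles and two holes. The one exception is $K_{3,3}$ with three particles, which has a continuous anyon phase and no torsion. For $2$-connected graphs the statistics can depend on $n$, and we determine exactly when it does. For $1$-connected graphs we give a closed generating function for the number of phases.
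\end{abstract}

\section{Introduction}

The abelian statistics of indistinguishable particles are the characters of the first homology group of their configuration space \cite{LM}. A graph $\Gamma$ has two such spaces. The first, $C_n(\Gamma)$, consists of the $n$-point subsets of the topological graph. The second is the cube complex $\D^n(\Gamma)$, whose cells are the sets of $n$ pairwise disjoint vertices and closed edges. It describes the tight-binding model, in which particles hop between the vertices of $\Gamma$. The characters of $H_1(\D^n(\Gamma))$ are the topological gauge potentials of this model, up to gauge equivalence \cite{HKR}.

The two spaces are homotopy equivalent when $\Gamma$ is \emph{sufficiently subdivided}: paths between distinct vertices of degree other than two have at least $n-1$ edges, and cycles have at least $n+1$ edges \cite{Abrams,PS}. Under this hypothesis $H_1(\D^n(\Gamma))$ was computed by Ko and Park \cite{KP}. Harrison, Keating, Robbins and Sawicki gave a second proof and the physical interpretation \cite{HKRS,Saw}. If $\Gamma$ is $2$-connected, then $H_1(C_n(\Gamma))$ is the same for all $n\ge2$, and it is given by the following theorem.

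\begin{theorem}[\cite{KP,HKRS,Saw}]\label{thm:two}
For a $2$-connected simple graph $\Gamma$,
\[H_1(\D^2(\Gamma))\cong\Z^{\beta_1+N_2+N_3}\oplus\Z_2^{N_3'}.\]
Here $\beta_1$ is the first Betti number of $\Gamma$, and $N_3$ and $N_3'$ count its planar and non-planar $3$-connected components. Also $N_2=\sum\binom{\mu-1}{2}$, summed over the $2$-cuts, where $\mu$ is the number of components of the complement of the cut in the topological graph.
\end{theorem}

For $n\ge3$ the subdivision hypothesis is a serious restriction on the tight-binding model. It fails as soon as two vertices of degree at least three are adjacent, and so it fails on every $3$-connected graph. Subdividing changes the model and, as we shall see, can change its statistics.

Most later work concerns $C_n(\Gamma)$, for instance its higher homology \cite{ADK,MS,An} and presentations of its fundamental group \cite{AM}. The unsubdivided complex has been studied in connection with token graphs \cite{Lutz} and for its coarse geometry \cite{AOP}. Some values of its first homology are known. The cases $n=2$ and, by exchanging particles and holes, that of two holes are covered by \cite{KP,HKRS}. Unsubdivided stars are treated in \cite{HKRS,Saw}. Alvarado-Gardu\~no and Gonz\'alez \cite{AG} studied nearly full rectangular grids and noticed an agreement with the Ko--Park Betti number. We know of no general formula in the literature.

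In this paper we remove the subdivision hypothesis altogether. The only case of the earlier structure theorem that we use is Theorem~\ref{thm:two}. From \cite{HKRS,Saw} we take the plan of comparing Y-phases by a lasso relation, and the two-body gauge potentials. Our polynomial notation, vertex exact sequence and star relations are lattice versions of those used for $C_n(\Gamma)$ by An, Drummond-Cole and Knudsen \cite{ADK}. The new difficulty is that a lattice exchange occupies four vertices, whose removal may separate the remaining particles. We control this with Tutte's non-separating cycles.

Section~\ref{sec:results} states the results in order of decreasing connectivity. Section~\ref{sec:conf} sets up the chain complex and a spanning set. Section~\ref{sec:Y} finds the constraints on exchange phases in a $2$-connected graph, and Section~\ref{sec:gauge} constructs gauge potentials realizing all phases that satisfy them. Section~\ref{sec:small} deals with a few small graphs. Section~\ref{sec:one} treats cut vertices and assembles the final formula.

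\section{Quantum statistics on a fixed graph}\label{sec:results}

Let $\Gamma$ be a connected simple graph with $N\ge2$ vertices, and let $b_n$ be the rank of $H_1(\D^n(\Gamma))$. We write $\Gamma-X$ for deletion of vertices, $\Gamma\setminus e$ for deletion of an edge, and $|K|$ for the number of vertices of $K$. The symbol $[t^n]$ extracts a coefficient. For every integer $a$ put $\br a=(1-t^{a+1})/(1-t)$, so that $\br a=1+t+\dots+t^a$ for $a\ge0$. Then
\begin{equation}\label{eq:CG}
\br a\br b=\br{a+b}+t\br{a-1}\br{b-1}.
\end{equation}
For a graph $G$ let $r(G)=\prod_K\br{|K|}$, the product being over its components. For an edge $e=uv$ and a vertex $v$ of $\Gamma$ put
\[r_e=r(\Gamma-u-v),\qquad s_v=(1+t)\,r(\Gamma-v)-\br N.\]

\subsection{$3$-connected graphs}

\begin{corollary}\label{cor:3}
Let $\Gamma$ be $3$-connected and $2\le n\le N-2$. Then
\[H_1(\D^n(\Gamma))\cong\begin{cases}\Z^{\beta_1}\oplus\Z&\text{if $\Gamma$ is planar},\\ \Z^{\beta_1}\oplus\Z_2&\text{otherwise},\end{cases}\]
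with the single exception $H_1(\D^3(K_{3,3}))\cong\Z^{5}=\Z^{\beta_1}\oplus\Z$.
\end{corollary}

\subsection{$2$-connected graphs}

Call an edge $uv$ of a $2$-connected graph $B$ \emph{separating} if $B-u-v$ is disconnected. Deleting all separating edges leaves a $2$-connected graph $B^\circ$ with none (Lemma~\ref{lem:sep}). It has the same $3$-connected components as $B$, because a separating edge lies in a bond of Tutte's decomposition. An edge of such a component $H$ is \emph{real} if it is an edge of $B^\circ$. Otherwise it is \emph{virtual}, and it stands for a subgraph with at least one inner vertex. We call $H$ \emph{split} if $H=K_4$ and its virtual edges are exactly two disjoint edges.

\begin{corollary}\label{cor:2}
Let $\Gamma$ be $2$-connected, $2\le n\le N-2$ and $(\Gamma,n)\neq(K_{3,3},3)$. Then $H_1(\D^n(\Gamma))\cong\Z^{b_n}\oplus\Z_2^{N_3'}$, where
\[b_n=\beta_1+N_3+\sum_{\{x,y\}}\binom{\mu-1}2+\sum_e\bigl([t^{n-1}]r_e-1\bigr)+\sum_{H\ \mathrm{split}}\min(n-2,\,N-n-2,\,p,\,q).\]
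The first sum is over the $2$-cuts of $\Gamma^\circ$, and $\mu$ is the number of components of $\Gamma^\circ-x-y$. In the last sum, $p$ and $q$ are the numbers of inner vertices on the two virtual edges of $H$.

For $N\ge6$ the group is independent of $n\in[2,N-2]$ if and only if $\Gamma\ne K_{3,3}$, no $3$-connected component is split, and the ends of each separating edge cut $\Gamma$ into exactly two components, one of which is a single vertex.
\end{corollary}

For example, the $2\times m$ ladder has $b_2=2m-3$, which is the continuum value for all $n\geq 2$. At half filling it has $b_m=m-1+2\lfloor (m-1)^2/4\rfloor$.

\subsection{$1$-connected graphs}

A \emph{block} of $\Gamma$ is a bridge or a maximal $2$-connected subgraph. For a vertex $v$ of a block $B$, let $c_v$ be the size of the component of $v$ after the edges of $B$ have been deleted from $\Gamma$. Thus $\sum_{v\in B}c_v=N$. Put $\lambda_v=\br{c_v-1}$. For a bridge $B=uv$ define $Q_B=t\lambda_u\lambda_v$. For any other block define
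\begin{equation}\label{eq:QB}
Q_B=t\br{N-2}+t^2\sum_{\{x,y\}}R_{xy}+t^2\sum_{H\ \mathrm{planar}}R_H+\epsilon_B,
\end{equation}
where the terms are as follows.

\begin{enumerate}
\item The first sum is over the $2$-cuts for which $B^\circ-x-y$ has $\mu\ge3$ components $K_1,\dots,K_\mu$. Let $a_i=c_v-1$ if $K_i$ is a single vertex $v$, and $a_i=0$ otherwise. Then
\[R_{xy}=\sum_{i<j}D_{ij}-\sum_iD_i+D_\emptyset,\qquad D_I=\Bigl\langle N-4-\sum_{i\in I}a_i\Bigr\rangle\prod_{i\in I}\br{a_i}.\]
\item The second sum is over the planar $3$-connected components of $B^\circ$. A vertex $h$ of $H$ is a \emph{hub} if every other vertex has degree three in $H$ and is joined to $h$ by a real edge. In that case $H$ is a wheel, and the hub is unique unless $H=K_4$. If $H=K_4$, its \emph{regions} are the components left when its real edges are deleted from $\Gamma$. Then
\[R_H=\begin{cases}\prod_{\text{regions }U}\br{|U\setminus V(H)|}&\text{if }H=K_4,\\ \lambda_h\br{N-c_h-3}&\text{if $H\ne K_4$ has a hub $h$},\\ \br{N-4}&\text{otherwise.}\end{cases}\]
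\item If $|B|\in\{3,4\}$, then $\epsilon_B=\prod_{v\in B}(1-\lambda_v)$. Suppose that $B^\circ=K_{2,3}$ with $\min(c_x,c_y)=1$, or that $B^\circ=K_{2,4}$ with $c_x=c_y=1$, where $\{x,y\}$ is the smaller part. Then
\[\epsilon_B=t^3\br{c_x-3}\br{c_y-3}\prod_{v\in B-x-y}(1-\lambda_v).\]
In all other cases $\epsilon_B=0$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a connected simple graph with $N\ge2$ vertices, and let $(\Gamma,n)\ne(K_{3,3},3)$. Then
\begin{equation}\label{eq:main}
b_n=[t^n]\Bigl(t\sum_{e}r_e-\sum_v s_v+\sum_{\text{blocks }B}Q_B\Bigr).
\end{equation}
The torsion of $H_1(\D^n(\Gamma))$ is $\Z_2^{N_3'}$ for $2\le n\le N-2$, and zero for other $n$. Here $N_3'$ is the total number of non-planar $3$-connected components of the blocks. In the excluded case the group is $\Z^5$.
\end{theorem}

For a sufficiently subdivided graph this computes $H_1(C_n(\Gamma))$, so it contains the classification of \cite{KP,HKRS,Saw}. It also shows effects that the continuum does not have. For instance, on a wheel with a tail attached at the hub, the anyon phase may be any function of the number of particles in the tail.

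\section{Graph configuration spaces}\label{sec:conf}

\subsection{Vertices with capacities}

It is convenient to give each vertex a \emph{capacity} $c_v\ge1$. We write $c(K)=\sum_{v\in K}c_v$, $N=c(\Gamma)$ and $\lambda_v=\br{c_v-1}$. Take the Koszul complex with commuting variables $z_v$ and anticommuting generators $e_{uv}=-e_{vu}$, one for each edge, where $\partial e_{uv}=z_v-z_u$. Let $\Ch(\Gamma)$ be the subcomplex spanned by the elements $e_M\prod z_v^{m_v}$ such that $M$ is a set of disjoint edges, $m_v\le c_v-1$ at the ends of these edges, and $m_v\le c_v$ elsewhere. It is graded by the particle number $n=|M|+\sum m_v$. When all capacities are $1$, it is the cellular chain complex of $\bigsqcup_n\D^n(\Gamma)$. In that case we write $z^S=\prod_{v\in S}z_v$.

Let $\Pi_a$ be the group of integer polynomials of degree at most $a$ in one variable. On a connected graph any two placements of $n$ particles are joined by hops. Hence $H_0\Ch(\Gamma)=\bigotimes_K\Pi_{c(K)}$, taken over the components $K$, and its graded rank is $r(\Gamma)=\prod_K\br{c(K)}$.

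For an edge $e=uv$ let $\Ch_e=\Pi_{c_u-1}\otimes\Pi_{c_v-1}\otimes\Ch(\Gamma-u-v)$. For connected $\Gamma$ we extend the earlier notation by
\[r_e=\lambda_u\lambda_v\,r(\Gamma-u-v),\qquad s_v=\br{c_v}\,r(\Gamma-v)-\br N,\qquad L=t\sum_er_e-\sum_vs_v.\]
Let $P$ be the graded rank of $H_1\Ch(\Gamma)$, and put $Q(\Gamma)=P-L$. Formula \eqref{eq:main} says that $Q(\Gamma)=\sum_BQ_B$.

The cells that do not use a given edge $e$ form a subcomplex. So do the cells that use no edge at a given vertex $v$. The associated long exact sequences contain
\begin{gather}
H_1\Ch_e\to H_1\Ch(\Gamma\setminus e)\to H_1\Ch(\Gamma)\to H_0\Ch_e\to H_0\Ch(\Gamma\setminus e),\label{eq:E}\\
\begin{split}\bigoplus_{e\ni v}H_1\Ch_e\to\Pi_{c_v}\otimes H_1\Ch(\Gamma-v)&\to H_1\Ch(\Gamma)\to\bigoplus_{e\ni v}H_0\Ch_e\\
&\to\Pi_{c_v}\otimes H_0\Ch(\Gamma-v)\to H_0\Ch(\Gamma)\to0.\end{split}\label{eq:V}
\end{gather}
The maps out of $H_*\Ch_e$ are multiplication by $\partial e$. The terms $\Ch_e$ carry one extra particle, the one on $e$.

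Applying the first long exact sequence to the last edge of a path shows, by induction, that a path with unit capacities has no homology in positive degrees. Let $\hat\Gamma$ be obtained from $\Gamma$ by attaching at each $v$ a path with $c_v-1$ new vertices, the \emph{leg} at $v$, and giving all vertices capacity $1$. Collapsing the legs gives a chain map $\Ch(\hat\Gamma)\to\Ch(\Gamma)$. Filter both sides by the number of edges of $\Gamma$ used. Since paths are acyclic, the map is a homology isomorphism on the graded pieces. Thus
\begin{equation}\label{eq:legs}
H_*\Ch(\Gamma)\cong\bigoplus_nH_*(\D^n(\hat\Gamma)).
\end{equation}

\subsection{A spanning set of $H_1(\D^n(\Gamma))$}

In this subsection all capacities are $1$. A \emph{Y-graph} $Y=(v;a,b,d)$ consists of a centre $v$ and three distinct neighbours, its leaves. We use the same letter for its vertex set and for the exchange cycle
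\[Y=e_{va}(z_b-z_d)+e_{vb}(z_d-z_a)+e_{vd}(z_a-z_b).\]
The \emph{Y-cycles} are the cycles $Yz^S$ with $S\cap Y=\emptyset$. The cycle $Y$ is a determinant with rows $(e_{va},e_{vb},e_{vd})$, $(z_a,z_b,z_d)$ and $(1,1,1)$, so it is alternating in the leaves. If $v_1,\dots,v_4$ are neighbours of $v$ and $Y_i$ omits $v_i$, then repeating a row gives the star relations
\begin{equation}\label{eq:star}
\sum_i(-1)^iY_i=0,\qquad\sum_i(-1)^iz_{v_i}Y_i=0.
\end{equation}

Let $C$ be an oriented cycle of $\Gamma$. We write $v^+$ and $v^-$ for the successor and predecessor of $v\in C$. By \eqref{eq:E}, $H_1(\D^j(C))=\Z$ for $1\le j\le|C|-1$. Let $O_C^j$ be the generator that crosses each edge once in the positive direction. For $1\le|S\cap C|\le|C|-1$ put $O_C(S)=O_C^{|S\cap C|}z^{S\setminus C}$. This class does not change when a particle hops within $\Gamma-C$.

If $p\notin C$ is adjacent to $v\in C$, and $Y=(v;v^+,v^-,p)$, then we have the lasso relation
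\begin{equation}\label{eq:lasso}
Yz^S=O_C(S\cup\{v,v^-\})-O_C(S\cup\{v,p\}).
\end{equation}
To prove it we may assume that $\Gamma$ is $C$ together with the edge $vp$. Deleting $e=vv^+$ leaves a path. By \eqref{eq:E} a class is therefore determined by its image in $H_0\Ch_e$, and both sides have image $(z_{v^-}-z_p)z^S$.

\begin{lemma}\label{lem:span}
Let $\Gamma$ be connected and $1\le n\le N-1$. The map $H_1(\D^n(\Gamma))\to H_1(\Gamma)$ given by $ez^S\mapsto e$ is onto, and its kernel is generated by Y-cycles.
\end{lemma}

\begin{proof}
We first show that Y-cycles generate $H_1$ for every forest and every $n$, by induction on the number of edges. Let $e=uv$ with $u$ a leaf. Looking at the coefficient of $z_u$, we see that the kernel of the last map in \eqref{eq:E} lies in the kernel of $H_0\Ch(\Gamma-u-v)\to H_0\Ch(\Gamma-u)$. The latter is spanned by the elements $(z_a-z_b)z^S$ with $a,b$ neighbours of $v$. These are the images of the Y-cycles $(v;u,a,b)z^S$, which completes the induction.

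Now let $e$ lie on a cycle $C$. The classes $O_C(S)$ map onto generators of $H_0\Ch_e$. Modulo Y-cycles they are all equal. Indeed, by \eqref{eq:lasso} particles may hop between $C$ and its neighbours, as if $C$ were one vertex of capacity $|C|-2\ge1$. By induction, the quotient of $H_1(\D^n(\Gamma))$ by the Y-cycles has $\beta_1$ generators. It maps onto $H_1(\Gamma)=\Z^{\beta_1}$, because $O_C(S)\mapsto C$. The map is therefore an isomorphism.
\end{proof}

\subsection{Functions of occupation numbers}

Let $\T=\mathbb R/2\pi\Z$. Given integers $a_i\ge0$, $\rho\ge0$ and $\nu$, the corresponding \emph{slab of width $\rho$} is the set of integer vectors $k$ with $0\le k_i\le a_i$ and $0\le\nu-\sum k_i\le\rho$. Put $A=\rho+\sum a_i$ and
\[D_I=\Bigl\langle A-\sum_{i\in I}a_i\Bigr\rangle\prod_{i\in I}\br{a_i}.\]
Then $[t^\nu]D_I$ is the number of values taken by $(k_i)_{i\in I}$ on the slab. Write $\partial_if$ for the forward difference of $f$ in $k_i$, wherever it is defined.

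If $\rho\ge1$, two points of the slab that agree in some coordinates are joined by unit steps in the others. This is the connectivity of particle placements on a star whose centre has capacity $\rho$. So in this case a function with $\partial_if=0$ for all $i\notin I$ depends only on $(k_i)_{i\in I}$.

\begin{lemma}\label{lem:slab}
Let $\rho\ge3$, and let $M$ be a torus with subtori $M_i$ and $M_{ij}\subset M_i\cap M_j$. Consider the $M$-valued functions on the slab such that $\partial_if\in M_i$, $\partial_i\partial_jf\in M_{ij}$ and $\partial_i\partial_j\partial_lf=0$ for distinct indices. They are exactly the sums $f_0+\sum f_i(k_i)+\sum f_{ij}(k_i,k_j)$ with terms in $M$, $M_i$ and $M_{ij}$ respectively. They form a torus whose dimension is the coefficient of $t^\nu$ in
\[\dim M\cdot D_\emptyset+\sum_i\dim M_i\,(D_i-D_\emptyset)+\sum_{i<j}\dim M_{ij}\,(D_{ij}-D_i-D_j+D_\emptyset).\]
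\end{lemma}

\begin{proof}
The function $\partial_i\partial_jf$ lives on a slab of width $\rho-2\ge1$, so it depends only on $(k_i,k_j)$. The number of values of this pair is the coefficient of $t^\nu$ in
\[t^2\br{a_i-1}\br{a_j-1}\br{A-a_i-a_j-2}=D_{ij}-D_i-D_j+D_\emptyset,\]
where we used \eqref{eq:CG}. Every $M_{ij}$-valued function of these pairs is $\partial_i\partial_jf_{ij}$ for some $f_{ij}(k_i,k_j)$, as one sees by summing twice. Subtract all the $f_{ij}$. Now $\partial_if$ depends only on $k_i$. The number of values of $k_i$ is counted by $t\br{a_i-1}\br{A-a_i-1}=D_i-D_\emptyset$, and again every $M_i$-valued function occurs. After subtracting the $f_i$ we are left with a constant. The group is thus an iterated extension of tori of the stated dimensions.
\end{proof}

\section{Y-phases on $2$-connected graphs}\label{sec:Y}

In this section and the next, $B$ is a $2$-connected graph with capacities, with $|B|\ge5$ and with no separating edge. We work on $\hat B$, with $2\le n\le N-2$, and we fix
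\[\Omega\in H^1(\D^n(\hat B);\T)=\operatorname{Hom}(H_1(\D^n(\hat B)),\T).\]
Y-graphs are taken in $B$ unless we say otherwise. The \emph{phase} of $Y$ is the function $\phi_Y(S)=\Omega(Yz^S)$, where $|S|=n-2$ and $S\cap Y=\emptyset$. Let $k_v=k_v(S)$ be the number of particles of $S$ on the leg at $v$.

We say that $\phi_Y$ is \emph{symmetric in} a set of vertices if it is invariant under the permutations of that set. It is symmetric in every connected set disjoint from $Y$. If it is symmetric in two overlapping sets, then it is symmetric in their union. We call $\phi_Y$ \emph{uniform} if it is symmetric in $V(B)\setminus Y$. It is then a function of $k=(k_v)$, on a slab of width $|B|-4\ge1$.

Let $C$ be an oriented cycle of $B$, and let $K$ be a connected subgraph of $B-C$. We call $Y=(v;v^+,v^-,p)$ and $Y'=(w;w^+,w^-,q)$ \emph{linked} if $v,w\in C$ and $p,q\in K$. By \eqref{eq:lasso},
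\begin{equation}\label{eq:link}
\text{$\phi_Y$ and $\phi_{Y'}$ are the same function of $|S\cap C|$, $|S\cap K|$ and $S\setminus(C\cup K)$.}
\end{equation}
Links and permutations of leaves generate an equivalence relation, whose classes we call \emph{Y-classes}. The phases in a Y-class determine each other. If one of them is uniform, then all are, and up to sign they are the same function of $k$. This function has $\partial_u\phi=0$ as soon as some member of the class avoids $u$, because the phase of that member is symmetric in $u$ together with its leg. Hence
\begin{equation}\label{eq:core}
\text{a uniform phase depends only on the $k_u$ with $u$ in every member of its Y-class.}
\end{equation}

We use Tutte's decomposition \cite{Tutte} in the following form. There is a tree whose leaves are the edges of $B$. Each inner node carries a skeleton on vertices of $B$, which is a cycle, a bond of at least three parallel edges, or a $3$-connected simple graph. The edges $\varepsilon=uv$ of a skeleton correspond to the branches at its node. The leaves of a branch form a subgraph $B_\varepsilon$, which meets the other such subgraphs only in $u$ and $v$. If $\varepsilon$ is real, then $B_\varepsilon$ is the edge $uv$. Otherwise $B_\varepsilon$ has inner vertices and $B_\varepsilon+uv$ is $2$-connected. In the latter case $uv$ is not an edge of $B$, since it would be separating. In both cases $B_\varepsilon-u$ is connected, and every edge of $B_\varepsilon$ at $u$ begins a path to $v$ in $B_\varepsilon$. The bonds correspond to the $2$-cuts with $\mu\ge3$ components, and their edges correspond to these components.

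The three edges of a Y-graph lie in three different branches at exactly one node. The centre has degree at least three in the skeleton there, so this node is a $3$-connected component or a bond. We say that the Y-graph \emph{belongs} to it.

\subsection{$3$-connected components}

\begin{lemma}\label{lem:class}
The Y-graphs belonging to a $3$-connected component $H$ lie in one Y-class. If $H$ is non-planar and their phase $\phi$ is uniform, then $2\phi=0$.
\end{lemma}

\begin{proof}
These Y-graphs are the lifts of the Y-graphs of $H$. Suppose that two lifts of the same Y-graph differ in one edge, lying in $B_\varepsilon$ with $\varepsilon=vu$. As $H-u-v$ is connected, their two common edges lie on the lift of a cycle of $H-u$. They are therefore linked, with $K=B_\varepsilon-v$. Also, Y-graphs that are linked in $H$ have linked lifts. So we may argue in $H$.

Let $a,b,d,f$ be neighbours of $v$. Since $H-v$ is $2$-connected, Menger's theorem shows that at least two of the three pairings of these vertices are realized by disjoint paths in $H-v$. If $ab|df$ is realized, then the Y-graph omitting $d$ is linked to the one omitting $f$, and the one omitting $a$ to the one omitting $b$. Two pairings thus connect all four Y-graphs. It follows that all Y-graphs centred at $v$ lie in one class. Any two vertices are joined by three internally disjoint paths. One of them has an inner vertex, so the Y-graphs at the two ends are linked.

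If $H$ is non-planar, it contains a subdivided $K_{3,3}$ or $K_5$. In the first case, let $\phi_1,\phi_2,\phi_3$ be the phases at the three branch vertices of one part, with the leaves in corresponding order. The links give $\phi_1=-\phi_2=\phi_3=-\phi_1$. In the second case all three pairings at a branch vertex are realized. So the leaf triples $(a,b,d)$, $(a,b,f)$, $(a,d,f)$ and $(a,d,b)$ have equal phases, and again $\phi=-\phi$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $(\hat B,n)\ne(K_{3,3},3)$. For each $3$-connected component $H$ there is a Y-graph $Y_H$ belonging to $H$ whose phase is as follows.
\begin{enumerate}
\item If $H=K_4$, it depends only on the numbers of particles in the regions.
\item If $H\ne K_4$ has a hub $h$, it depends only on $k_h$.
\item Otherwise it is constant, and it equals $0$ or $\pi$ if $H$ is non-planar.
\end{enumerate}
\end{lemma}

\begin{proof}
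Every edge of a $3$-connected graph lies on an induced cycle whose complement is connected \cite{Tutte63}. Choose such a cycle $C_0$ in $H$, passing through a virtual edge if $H$ has one. Lift it to a cycle $C$ of $B$. Let $K$ be the component of $B-C$ containing $H-C_0$. It consists of the vertices of $H-C_0$ and the inner vertices of all $B_\varepsilon$ with $\varepsilon\notin C_0$. Let $\mathcal F$ be the set of Y-graphs $(v;v^+,v^-,p)$ with $v\in C_0$ and $p\in K$. They belong to $H$, and every vertex of $C_0$ is the centre of one of them. By \eqref{eq:link} we have the following rule.
\begin{quote}
$(*)$ Let $X\subset\hat B$ be connected and disjoint from $C\cup K$. If $X$ has a neighbour in $C$ that some member of $\mathcal F$ avoids, then $\phi_Y$ is symmetric in $X\cup(C\setminus Y)$ for every $Y\in\mathcal F$. The same holds with $K$ in place of $C$.
\end{quote}

\emph{Step 1: the other components of $B-C$.} Such a component $X$ lies in $B_\varepsilon$ for a virtual edge $\varepsilon=uu'$ of $C_0$. It has at least two neighbours on the path $C\cap B_\varepsilon$. If one of them is an inner vertex of the path, it is avoided by any member of $\mathcal F$ centred at a third vertex of $C_0$. Otherwise $u'$ is a neighbour, and it is avoided by the members centred at $u$. By $(*)$, each $\phi_Y$ with $Y\in\mathcal F$ is symmetric in $V(B)\setminus(K\cup Y)$. It is also symmetric in $K\setminus Y$.

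\emph{Step 2: uniformity.} If $|K|=1$ or $|C|=3$, one of these two sets is empty and $\phi_Y$ is uniform. Suppose that two vertices $v,w\in C_0$ are not consecutive on $C$ and have distinct neighbours $p,q\in K$. For $Y=(v;v^+,v^-,p)$ the edge $wq$ joins the two sets, so $\phi_Y$ is again uniform.

Assume that none of this happens. Then any two vertices of $C_0$ that are not consecutive on $C$ have one and the same neighbour in $K$, and no other. This common neighbour is a vertex of $H$. It is joined to them by real edges, and they have degree three in $H$. Let $J$ be the graph on $V(C_0)$ formed by the non-consecutive pairs. It consists of the complement of the cycle $C_0$ and the virtual edges of $C_0$. If $J$ were connected, $C_0$ would have just one neighbour in $H-C_0$, and $3$-connectedness would give $|K|=1$. So $J$ is disconnected, which leaves two possibilities.
\begin{itemize}
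\item $|C_0|=4$ and $C_0$ has no virtual edge. Then $B=H$ by the choice of $C_0$. The two opposite pairs of $C_0$ have neighbours $p$ and $q$, and $3$-connectedness gives $K=\{p,q\}$. As $|K|>1$ and $K$ is connected, $B=K_{3,3}$.
\item $C_0=uu'w$ is a triangle whose only virtual edge is $uu'$. Let $p$ be the common neighbour of $u$ and $u'$ in $K$. Since $\{w,p\}$ is not a cut of $H$, we have $H=K_4$. Since $|K|>1$, the edge $wp$ is virtual. So $H$ is split.
\end{itemize}

\emph{Step 3: $B=K_{3,3}$.} Let $v_1,v_2,v_3$ be one part, and let $\phi_i$ be the phase centred at $v_i$, with the leaves in a fixed order. By \eqref{eq:link}, $\phi_i=-\phi_j\circ(v_iv_j)$. Using this three times gives
\begin{equation}\label{eq:K33}
\phi_1=-\phi_1\circ(v_2v_3).
\end{equation}
If $\hat B\ne B$, we may label the vertices so that $v_2$ has a leg, with first vertex $\ell$. Then $\phi_1$ is invariant under $(\ell v_2)$. By \eqref{eq:K33} it is invariant under the conjugate $(\ell v_3)$, and hence under $(v_2v_3)$. So it is uniform. If $\hat B=B$ and $n\in\{2,4\}$, there is only one $S$, and uniformity is trivial.

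\emph{Step 4: $H$ is split.} Let $U\ni u,u'$ and $U'\ni w,p$ be the two regions of $\hat B$. Take $Y_H\in\mathcal F$ centred at $u$. Its leaves are $w$, $p$ and an inner vertex of $B_{uu'}$. Each vertex of $C\cap U$ is avoided by a member of $\mathcal F$ centred at $u$, $u'$ or $w$. By $(*)$, $\phi_{Y_H}$ is symmetric in $U\setminus Y_H$. Each vertex of $K$ is avoided by a member centred at $u$ or $w$. So $\phi_{Y_H}$ is symmetric in $U'\setminus Y_H$ with the leg at $w$ removed. Interchanging $w$ and $p$ leaves $Y_H$ the same, and gives symmetry in $U'\setminus Y_H$ with the leg at $p$ removed. These two sets overlap in the inner vertices of $B_{wp}$. This proves (1) for split $H$.

\emph{Step 5: the uniform case.} An inner vertex of $B_\varepsilon$ is avoided by the Y-graphs belonging to $H$ whose centre is not on $\varepsilon$. A vertex of $H$ lies in all Y-graphs belonging to $H$ only if it is a hub. So by \eqref{eq:core} the phase depends only on the $k_h$ with $h$ a hub. If $H=K_4$ is not split, each hub with its leg is a region, and the remaining vertices form one region. Lemma~\ref{lem:class} completes the proof.
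\end{proof}

Let $Z_H$ be the group of all functions of the kind described in Lemma~\ref{lem:rigid}. It is $\Z_2$ if $H$ is non-planar. If $H$ is planar, it is a torus of dimension $[t^{n-2}]R_H$.

\begin{lemma}\label{lem:K33}
$H_1(\D^3(K_{3,3}))\cong\Z^5$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:class} and \eqref{eq:K33}, a character that vanishes on one particular Y-cycle vanishes on all of them. So the Y-cycles generate a cyclic group, and by Lemma~\ref{lem:span} the homology has five generators. The complex has $20$, $54$, $36$ and $6$ cells in dimensions $0$ to $3$, so its Euler characteristic is $-4$. Each square lies in only one cube, so $H_3=0$. Hence $H_1$ has rank at least five.
\end{proof}

\subsection{$2$-vertex cuts}

Let $B-x-y$ have components $K_1,\dots,K_\mu$, with $\mu\ge3$. Write $k_i=k_v$ if $K_i=\{v\}$, and $k_i=0$ otherwise. These numbers range over a slab with bounds $a_i$, with $\nu=n-2$ and with width $\rho=N-4-\sum a_i$.

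Let $M$ be the torus of alternating $\T$-valued functions on triples of indices that satisfy $f_{jlm}-f_{ilm}+f_{ijm}-f_{ijl}=0$. Its dimension is $\binom{\mu-1}2$. Let $\delta_{ij}$ be the integer solution that equals $1$ on the triples $(i,j,l)$ and $0$ on triples not containing both $i$ and $j$. Define $Z_{xy}$ to be the group of $M$-valued functions $f$ on the slab such that each $f_{ijl}$ depends only on $k_i,k_j,k_l$.

\begin{lemma}\label{lem:bond}
The Y-graphs belonging to this bond with leaves in $K_i,K_j,K_l$ lie in one Y-class. The phases $f_{ijl}$ of the Y-graphs $(x;v_i,v_j,v_l)$, where $v_i\in K_i$, define an element of $Z_{xy}$.
\end{lemma}

\begin{proof}
Take a cycle through two of the three components, and let $K$ be the third. The resulting links change any one leaf, or move the centre between $x$ and $y$. They also show, by \eqref{eq:link}, that the phase of $(x;v_i,v_j,v_l)$ is symmetric in $K_i-v_i$, and likewise for $j$ and $l$.

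If $|K_i|\ge2$, then $x$ and $y$ have distinct neighbours in $K_i$, by $2$-connectedness. So we can choose $v_i$ such that $y$ has a neighbour in $K_i-v_i$. All the other components are also adjacent to $y$. Hence the phase is uniform.

Each of $x$ and $y$ is avoided by a member of the class. So is every vertex of the other components, and every vertex of a component with at least two vertices. By \eqref{eq:core}, $f_{ijl}$ depends only on $k_i,k_j,k_l$. Finally, \eqref{eq:star} shows that $f(k)\in M$. We use the first relation if some vertex of $B$ outside the Y-graph is empty, and the second if some such vertex is occupied.
\end{proof}

We call $B$ \emph{special} if it is $K_{2,3}$ with all $a_i>0$, or $K_{2,4}$ with all $a_i>0$ and $c_x=c_y=1$.

\begin{lemma}\label{lem:Zxy}
If $B$ is not special, then $Z_{xy}$ is a torus of dimension $[t^{n-2}]R_{xy}$. It is generated by the functions $g(k_i,k_j)\delta_{ij}$.
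\end{lemma}

\begin{proof}
Suppose that $a_l=0$ for some $l$. Then $f=\sum f_{ijl}\delta_{ij}$, summed over $i<j$ different from $l$, and the $f_{ijl}$ are arbitrary functions of $(k_i,k_j)$. The dimension is counted by the sum of the corresponding $D_{ij}$. This sum equals $R_{xy}$, because $D_{il}=D_i$ and $D_l=D_\emptyset$.

Otherwise $B=K_{2,\mu}$ with $\mu\ge4$, and $\rho=\mu-4+c_x+c_y\ge3$. Let $M_i\subset M$ consist of the elements supported on triples containing $i$. It is spanned by the circles $\T\delta_{ij}$ and has dimension $\mu-2$. The elements supported on triples containing $i$ and $j$ form $M_{ij}=\T\delta_{ij}$. No nonzero element of $M$ is supported on a single triple. So Lemma~\ref{lem:slab} describes $Z_{xy}$, and its dimension formula reduces to $R_{xy}$.
\end{proof}

\section{Gauge potentials for $2$-connected graphs}\label{sec:gauge}

Assume now also that $B$ is not special and that $(\hat B,n)\neq(K_{3,3},3)$. Recording the Y-phases gives a continuous homomorphism
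\[\Phi:H^1(\D^n(\hat B);\T)\to\prod_HZ_H\times\prod_{\{x,y\}}Z_{xy}.\]
Its kernel consists of the classes for which $\phi_Y=0$ for all $Y\subset B$. Recall that a cochain $\Omega$ is a topological gauge potential, that is, a cocycle, when
\begin{equation}\label{eq:flat}
\Omega\bigl(e_{ab}(z_q-z_p)z^S\bigr)=\Omega\bigl(e_{pq}(z_b-z_a)z^S\bigr)
\end{equation}
for all disjoint edges $ab$ and $pq$.

\subsection{Aharonov--Bohm phases}

\begin{lemma}\label{lem:AB}
The kernel of $\Phi$ is a torus of dimension $[t^n]\bigl(L+t\br{N-2}\bigr)$, where $L$ is computed for $B$ with its capacities.
\end{lemma}

\begin{proof}
Let $\Omega\in\ker\Phi$. Freeze $k_v$ particles on the leg at each $v$, in such a way that between $1$ and $|B|-1$ particles remain on $B$. These $k$ form a slab with $a_v=c_v-1$, $\nu=n-1$ and $\rho=|B|-2\ge3$. By Lemma~\ref{lem:span}, applied to $B$, there are classes $\alpha(k)\in H^1(B;\T)$ such that
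\[\Omega(O_C(S))=\alpha(k(S))(C).\]
Let $\ell_v$ be the first vertex of the leg at $v$. If $v\notin C$, a stationary particle can hop from $v$ to $\ell_v$, so $\partial_v\alpha(C)=0$. If $v\in C$, then \eqref{eq:lasso} gives
\begin{equation}\label{eq:typeII}
\partial_v\alpha(k)(C)=-\Omega\bigl((v;v^+,v^-,\ell_v)z^S\bigr)
\end{equation}
for every $S$ with leg numbers $k$. For $u\notin\{v,v^+,v^-\}$ the right side does not change under a hop from $u$ to $\ell_u$. Hence $\partial_u\partial_v\alpha(C)=0$ unless $uv$ is an edge of $C$. A third difference in distinct $u,v,w$ therefore vanishes on every cycle except possibly the triangle $uvw$. That triangle is a sum of two other cycles, since $B$ is $2$-connected and is not a triangle. So the third difference is zero.

Let $e^*$ be the class dual to an oriented edge $e$, and put $M=H^1(B;\T)$. The classes vanishing on $B-v$ form a torus $M_v$ of dimension $\deg v-1$, spanned by the circles $\T e^*$ with $e\ni v$. Put $M_{uv}=\T e^*$ if $e=uv$ is an edge; these are the classes vanishing on $B\setminus e$. Put $M_{uv}=0$ otherwise. We have shown that $\alpha$ satisfies the hypotheses of Lemma~\ref{lem:slab}.

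Conversely, fix an edge $e=uv$ of $B$. Define $\Omega(ez^S)=g(k_u,k_v)$, and let $\Omega$ vanish on all other edges. This is a cocycle in $\ker\Phi$, and $\alpha=g\,e^*$. So every function in Lemma~\ref{lem:slab} occurs.

If $\alpha=0$, then $\Omega$ vanishes on all $O_C(S)$. By \eqref{eq:typeII} it vanishes on all Y-cycles of $\hat B$, since any two edges of $B$ at $v$ lie on a cycle. So $\Omega=0$ by Lemma~\ref{lem:span}.

The dimension formula of Lemma~\ref{lem:slab} reduces to $\sum_{uv\in E(B)}D_{uv}-\sum_vD_v+D_\emptyset$. As $B$ has no separating edge, $D_{uv}=r_{uv}$. Also $tD_v=s_v$ by \eqref{eq:CG}, and $D_\emptyset=\br{N-2}$.
\end{proof}

\subsection{Construction of the exchange phases}

\begin{lemma}\label{lem:onto}
The map $\Phi$ is onto.
\end{lemma}

\begin{proof}
We realize each factor by potentials whose phases vanish on the other factors.

The first two constructions have a common form. Let $F$ be a $\T$-valued function on configurations, extended linearly, and let $E'$ be a set of edges. Put $\Omega(e_{ab}z^S)=F((z_b-z_a)z^S)$ for $ab\in E'$, and let $\Omega$ vanish on the other edges. By \eqref{eq:flat}, this is a cocycle provided that
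\begin{equation}\label{eq:split}
F\bigl((z_b-z_a)(z_q-z_p)z^S\bigr)=0\quad\text{whenever $ab\in E'$ and $pq\notin E'$ are disjoint.}
\end{equation}
Its phase on $(v;a,b,d)$ is zero if none or all of the three edges lie in $E'$. If $va$ is the only one in $E'$, or the only one not in $E'$, the phase is
\begin{equation}\label{eq:phase}
\pm F\bigl((z_a-z_v)(z_b-z_d)z^S\bigr).
\end{equation}

\emph{(a) A $2$-cut.} We realize $g(k_i,k_j)\delta_{ij}$. Let $m_i$ be the number of particles in $K_i$ and its legs. Choose $F=G(m_i,m_j)$ with mixed second difference $g$. If $|K_i|\ge2$, then $g$ does not depend on its first argument, and we take $G$ linear in $m_i$. We do the same for $j$. Let $E'$ consist of the edges from $x$ to $K_i$ and from $y$ to $K_j$.

The only other edges along which $F$ changes go from $y$ to $K_i$ or from $x$ to $K_j$. Such an edge is disjoint from an edge of $E'$ only if both enter the same component and this component has at least two vertices. So \eqref{eq:split} holds by linearity of $G$. By \eqref{eq:phase}, the phases at this bond are $g\,\delta_{ij}$. Any other Y-graph centred at $x$ or $y$ has two leaves in one component, so its phase is zero. For a Y-graph centred in a component, that component has at least two vertices, and the phase vanishes by linearity.

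\emph{(b) $H=K_4$ is split or has exactly one virtual edge.} Then $H$ has a $4$-cycle of real edges, on which adjacent vertices lie in different regions. Let $E'$ be a pair of opposite edges of this cycle. Let $F$ be any function of the numbers of particles in the regions. It changes only along real edges of $H$, and each of these outside $E'$ meets both edges of $E'$. So \eqref{eq:split} holds.

Suppose that a Y-graph contains an edge of $E'$ but does not belong to $H$. Then its other two edges lie in one $B_\varepsilon$, so its phase is zero. For $Y_H$ the phase is \eqref{eq:phase}, with $a,v$ in different regions and $b,d$ in different regions. Identify the variables within each region. Multiplication by $(z_a-z_v)(z_b-z_d)$ is then injective. As $\T$ is divisible, the dual map is onto, so every element of $Z_H$ occurs.

\emph{(c) $H$ has exactly one hub $h$.} Let $U$ be $h$ together with its leg. On $\hat B-U$ choose an integer $1$-cochain $\gamma$ that counts the winding around the rim $H-h$. For each rim vertex $w$, every cycle of $\hat B-U-w$ lies in one $B_\varepsilon$. So $\gamma$ is the coboundary of a function $\psi_w$ on $\hat B-U-w$. Given $g$, choose $G$ with $G(m+1)-G(m)=g(m)$. Let $\Omega$ vanish on the edges inside $U$, and put
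\[\Omega(ez^S)=\gamma(e)\,G(|S\cap U|)\quad(e\subset\hat B-U),\qquad
\Omega(e_{wh}z^S)=g(k_h)\sum_{s\in S\setminus U}\psi_w(s).\]
For a spoke $wh$ and a disjoint edge $e\subset\hat B-U$, both sides of \eqref{eq:flat} equal $\gamma(e)g(k_h)$. For all other disjoint pairs both sides vanish.

Y-graphs avoiding $h$ have zero phase, and those centred at $h$ belong to $H$. The phase of $(w;a,b,h)$ is
\[g(k_h)\bigl(\gamma(e_{wb})-\gamma(e_{wa})+\psi_w(a)-\psi_w(b)\bigr).\]
The second factor is the winding number of a cycle through $a,w,b$. It is $\pm1$ if the Y-graph belongs to $H$, and $0$ otherwise.

\emph{(d) The remaining $H$.} Here $Z_H$ consists of constants. First take unit capacities and $n=2$. The target of $\Phi$ is then $\T^{N_2+N_3}\times\Z_2^{N_3'}$, and its kernel is $\T^{\beta_1}$. By Theorem~\ref{thm:two}, the image has the same dimension and the same number of components as the target. So $\Phi$ is onto in this case. Hence there is a two-particle cocycle $\omega$ on $B$ with any prescribed phase in $Z_H$ and zero phases elsewhere.

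For a vertex $s$ of $\hat B$ let $\bar s\in B$ be its image when the legs are collapsed. As in \cite{HKRS,Saw}, we sum over the stationary particles:
\[\Omega(ez^S)=\sum_{s\in S,\ \bar s\notin e}\omega(ez_{\bar s})\qquad(e\subset B),\]
with $\Omega=0$ on the legs. Condition \eqref{eq:flat} reduces to the same condition for $\omega$. The phases of $\Omega$ on the Y-graphs of $B$ are constant, and equal to those of $\omega$.
\end{proof}

By Lemmas~\ref{lem:AB} and~\ref{lem:onto}, the character group of $H_1(\D^n(\hat B))$ is an extension of $\prod Z_H\times\prod Z_{xy}$ by a torus. Its dimension is the rank of the homology, and its group of components is dual to the torsion. For $n\in\{1,N-1\}$ the homology is $\Z^{\beta_1}$ by Lemma~\ref{lem:span}, and for $n\in\{0,N\}$ it vanishes. These values agree with the coefficients of $L+t\br{N-2}$. Note also that $\epsilon_B=0$ for the graphs treated so far. Using \eqref{eq:legs}, we have proved the following statement for them.

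\begin{theorem}\label{thm:block}
Let $B$ be a $2$-connected graph with capacities and with no separating edge. Then $Q(B)=Q_B$. The torsion of $H_1\Ch(B)$ is $\Z_2^{N_3'}$ for each particle number $2\le n\le N-2$, and zero for the others. Both assertions exclude the coefficient $n=3$ when $\hat B=K_{3,3}$.
\end{theorem}

Here $Q_B$ is given by \eqref{eq:QB}, with the regions taken in $\hat B$. The next section proves the remaining cases.

\section{Small graphs}\label{sec:small}

It remains to treat the triangle, the $4$-cycle, $K_4$ and the special graphs. For these, $\Ch(B)$ has dimension at most two. So over any field
\[P=\br N-\chi+P_2,\]
where $\chi$ is the graded Euler characteristic and $P_2$ is the graded dimension of $H_2$. In each case $P_2$ will not depend on the field, and so $H_1$ has no torsion.

\subsection{Three or four vertices}

Each edge is disjoint from at most one other edge. Hence $\partial$ is injective on $2$-chains, and $P_2=0$. Let $\sigma_j$ be the elementary symmetric polynomials in the $\lambda_v$, with $\sigma_4=0$ for the triangle. Put $\tau=t-1$. Since $t^{c_v}=1+\tau\lambda_v$, we have
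\[\br{N-1}=\sum_{j\ge1}\tau^{j-1}\sigma_j,\qquad\sum_vs_v=t\sum_{j\ge2}j\tau^{j-2}\sigma_j.\]
Let $E$ be the number of edges. The chain groups in dimensions $0,1,2$ have graded ranks
\[\sum_{j\geq 0}t^j\sigma_j,\qquad t\sum_er_e+Et^2\sigma_4,\qquad\tfrac12Et^2\sigma_4.\]
Substituting these gives
\begin{align*}
Q(B)&=t\sigma_2+(\tau^2-1)\sigma_3+(\tau^3+1)\sigma_4+(\tfrac12E-2)t^2\sigma_4\\
&=t\br{N-2}+\prod_v(1-\lambda_v)+(\tfrac12E-2)t^2\sigma_4.
\end{align*}
The last term is zero for the two cycles, and it is $t^2R_H$ for $K_4$. So $Q(B)=Q_B$.

\subsection{The graphs $K_{2,3}$ and $K_{2,4}$}

Let the parts be $\{x,y\}$ and $\{1,\dots,\mu\}$. Assume that $\mu=3$, or that $\mu=4$ and $c_x=c_y=1$. The capacities $c_i$ are arbitrary. A chain $\sum_{i\ne j}g_{ij}e_{xi}e_{yj}$ is a cycle exactly when
\[\sum_ig_{ij}(z_i-z_x)=0\ \text{ for all }j,\qquad\sum_jg_{ij}(z_j-z_y)=0\ \text{ for all }i.\]

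Let $\mu=3$. The matrix with entries $g_{ij}(z_i-z_x)(z_j-z_y)$ has zero diagonal and zero row and column sums. So its other entries are $\pm w$ for a single polynomial $w$, with signs given by the cyclic order. The conditions on $w$ are that it is divisible by $\prod_i(z_i-z_x)(z_i-z_y)$ and has degree at most $c_v$ in each $z_v$. Thus
\[P_2=t^6\br{c_x-3}\br{c_y-3}\prod_i\br{c_i-2}\quad\text{if }c_x,c_y\ge2,\]
and $P_2=0$ otherwise.

Let $\mu=4$. The $g_{ij}$ do not involve $z_x$ or $z_y$. The conditions for row $i$ then give $g_{ij}=\operatorname{sgn}(ijlm)\,h_i(z_l-z_m)$ for a polynomial $h_i$, where $\{i,j,l,m\}=\{1,2,3,4\}$. The conditions for the columns say that all the $h_i$ are equal. Their common value has degree at most $c_i-1$ in each $z_i$. Thus $P_2=t^3\prod_i\lambda_i$.

Put
\[\Delta=\br N-\chi-L-t\br{N-2}-t^2R_{xy},\]
adding the term $t^3\prod_i\lambda_i$ if $\mu=4$. Here $r_{xi}=\lambda_x\lambda_i\br{N-c_x-c_i}$, similarly for $y$, and $s_v=t\lambda_v\br{N-c_v-1}$. Every term of $\Delta$ is affine in each $t^{c_i}$, and hence in each $\lambda_i$.

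If some $c_i=1$, then $B$ is not special and Section~\ref{sec:gauge} applies. For $\mu=3$ we also have $P_2=0$ in this case. So $\Delta=0$ whenever some $\lambda_i=1$. It follows that $\Delta=\Delta_0\prod_i(1-\lambda_i)$, where $\Delta_0$ is the value obtained by formally setting all $c_i=0$. At that point
\[N=c_x+c_y,\qquad\chi=\br{c_x}\br{c_y},\qquad L=-2t\lambda_x\lambda_y,\qquad R_{xy}=\br{N-4}.\]
By \eqref{eq:CG},
\[\Delta_0=t\lambda_x\lambda_y-t\br{N-2}-t^2\br{N-4}=t^3\br{c_x-3}\br{c_y-3}.\]
If $\mu=3$ and $c_x,c_y\ge2$, then $\Delta+P_2=0$, because $1-\lambda_i=-t\br{c_i-2}$. In the other cases $\Delta=\epsilon_B$. So $Q(B)=Q_B$ in all cases, and Theorem~\ref{thm:block} is proved.

\section{$n$-particle statistics on $1$-connected graphs}\label{sec:one}

\subsection{Separating edges and cut vertices}

\begin{lemma}\label{lem:sep}
Let $e=xy$ be a separating edge of a $2$-connected graph $B$ with capacities. Then $B\setminus e$ is $2$-connected, and its separating edges are the other separating edges of $B$. Moreover $Q(B)=Q(B\setminus e)$, and the two first homology groups have the same torsion.
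\end{lemma}

\begin{proof}
Every component of $B-x-y$ contains the interior of a path from $x$ to $y$, and there are at least two components. So $B\setminus e$ is $2$-connected. Let $f$ be another edge. If $f$ avoids $x$ and $y$, it lies in one component, and $x$ and $y$ remain joined through a second one. Hence deleting $e$ never changes the components left by removing the ends of $f$. So all $r_f$ and $s_v$ are unchanged, as is the property of being separating.

By the K\"unneth formula, $H_0\Ch_e$ and $H_1\Ch_e$ are spanned by products $m\zeta$ of the following kind. For some component $K$, the factor $m$ is a monomial in the variables of $K\cup\{x,y\}$, and $\zeta$ is a cycle on the other components. The subgraph of $B\setminus e$ on $K\cup\{x,y\}$ is connected, so $(z_y-z_x)m$ is a boundary there. Hence the first and last maps in \eqref{eq:E} vanish, and
\[H_1\Ch(B)\cong H_1\Ch(B\setminus e)\oplus H_0\Ch_e.\]
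The last summand is free. Both $P$ and $L$ therefore drop by $tr_e$ when $e$ is deleted.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $v$ be a cut vertex of a connected graph $\Gamma$ with capacities, and let $K_1,\dots,K_\mu$ be the components of $\Gamma-v$. Let $\Gamma_i$ be the subgraph induced on $K_i\cup\{v\}$, with the capacity of $v$ raised to $N-c(K_i)$. Then $Q(\Gamma)=\sum_iQ(\Gamma_i)$. The torsion of $H_1\Ch(\Gamma)$ is the direct sum of the torsion subgroups for the $\Gamma_i$, in each particle number.
\end{lemma}

\begin{proof}
Let $J(\Gamma)$ be the cokernel of the first map in \eqref{eq:V}. By that sequence, $H_1\Ch(\Gamma)$ is the direct sum of $J(\Gamma)$ and a free group of graded rank $t\sum_{e\ni v}r_e-s_v$. So
\[Q(\Gamma)=\operatorname{rank}J(\Gamma)-t\sum_{e\not\ni v}r_e+\sum_{w\ne v}s_w.\]
Each edge and vertex in these sums lies in exactly one $K_i$. It has the same $r_e$ or $s_w$ in $\Gamma$ as in $\Gamma_i$. It therefore suffices to show that $J(\Gamma)\cong\bigoplus_iJ(\Gamma_i)$.

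All the groups $H_0$ are free. By the K\"unneth formula, the source and target of the first map in \eqref{eq:V} split according to which $K_i$ carries the class in $H_1$, and the map respects this splitting. The $i$th summand of the target is
\[H_1\Ch(K_i)\otimes\Pi_{c_v}\otimes\bigotimes_{j\ne i}\Pi_{c(K_j)}.\]
The relations from the edges between $v$ and the $K_j$ with $j\ne i$ replace the factors after the first by $H_0\Ch(\Gamma-K_i)=\Pi_{N-c(K_i)}$. The multiplication map
\[\Pi_{c_v-1}\otimes\bigotimes_{j\ne i}\Pi_{c(K_j)}\to\Pi_{N-c(K_i)-1}\]
is onto. So the relations from the edges between $v$ and $K_i$ become exactly those that define $J(\Gamma_i)$.
\end{proof}

\subsection{The final formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with unit capacities and apply Lemma~\ref{lem:cut} repeatedly. This reduces $\Gamma$ to its blocks, with the capacities $c_v$ of Section~\ref{sec:results}. For a bridge $uv$, multiplication by $z_v-z_u$ is injective, so $H_1=0$. Also $tr_{uv}=s_u=s_v=t\lambda_u\lambda_v$. Hence $Q=t\lambda_u\lambda_v$, as required. For any other block $B$, Lemma~\ref{lem:sep} replaces $B$ by $B^\circ$, and Theorem~\ref{thm:block} applies. Its excluded case arises only for $\Gamma=K_{3,3}$ and $n=3$, which is Lemma~\ref{lem:K33}.
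\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:3} and~\ref{cor:2}]
If $\Gamma$ is $2$-connected, then all $c_v=1$. So $s_v=t\br{N-2}$, $\epsilon_B=0$ and $R_{xy}=\binom{\mu-1}2\br{N-4}$. We have $R_H=\br p\br q$ for split $H$, and $R_H=\br{N-4}$ for the other planar $H$. This gives the formula in Corollary~\ref{cor:2}, and Corollary~\ref{cor:3} is a special case.

Let $N\ge6$ and $\Gamma\ne K_{3,3}$. Each split component contributes $1$ to $b_3-b_2$. Suppose that removing the ends of an edge $e$ leaves $\mu$ components, of which $\mu'\ge1$ have at least two vertices. Then $e$ contributes $\binom\mu2-\mu+\mu'$ to $b_3-b_2$. This number is non-negative, and it is zero only if $\mu=1$, or $\mu=2$ and $\mu'=1$. In these two cases $[t^{n-1}]r_e$ is constant for $2\le n\le N-2$. The criterion follows.
\end{proof}

\section{Summary and outlook}

Theorem~\ref{thm:main} determines the abelian statistics of the tight-binding model on every connected simple graph at every filling. Apart from three particles on $K_{3,3}$, the discrete phases are those of the continuum whenever there are at least two particles and two holes. The number of continuous phases can differ, and \eqref{eq:main} gives it exactly. On a $3$-connected graph with at least five vertices the proof also gives a normal form. Outside the exceptional case, every topological gauge potential is equivalent to the sum of a one-body potential and a two-body potential.

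We have not treated the higher homology of $\D^n(\Gamma)$ or non-abelian statistics. It would be interesting to know how much connectivity makes $H_i(\D^n(\Gamma))$ agree with $H_i(C_n(\Gamma))$ for $i\ge2$, when no subdivision is allowed.

\end{document}
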